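\documentclass[twocolumn,aps,floats,prl]{revtex4}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eps}{\epsilon_{e\tau}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\expo}{\mathcal{N}}
\newcommand{\curve}{\mathcal{C}}

\begin{document}

\title{Can non-standard interactions hide the angle $\theta_{13}$ from a
neutrino factory?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

  We determine how much of the confusion between $\theta_{13}$ and
  non-standard interactions (NSI) in the $\nu_e\to\nu_\mu$ channel
  survives as the exposure grows. At leading order and without the
  solar splitting we find a single-baseline degeneracy that holds at
  all energies and for both polarities. In the full three-flavour
  theory we prove that NSI in matter leave no such floor. For any
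  density profile and any bounded range of complex couplings, one
  baseline and one polarity give a limit on $\sin^22\theta_{13}$ that
  falls as the inverse exposure, as it does without NSI. For constant
  density we classify the exact degeneracies, with all parameters free
  and NSI in source and detector included. Up to a change of basis
  there are generically four solutions, and only NSI at the source can
  shift $\theta_{13}$ continuously.

\end{abstract}
\maketitle

Three-neutrino oscillations describe solar, atmospheric, reactor and
accelerator data in terms of two mass-squared differences, three angles
and a phase $\delta$~\cite{nufit}. Reactors have measured
$\sin^22\theta_{13}\approx0.09$~\cite{dayabay} under conditions where
matter plays no role. Recovering the same angle from a beam that has
crossed the earth is therefore a test of the whole framework. At a
neutrino factory this is the task of the golden channel
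$\nu_e\to\nu_\mu$.

Huber, Schwetz and Valle~\cite{HSV1} found that non-standard
interactions (NSI) endanger this measurement. In their simulation, which
neglects the solar splitting, one real coupling $\eps$ worsens the
sensitivity to $\sin^22\theta_{13}$ by up to two orders of magnitude at
one baseline, and by up to one order at two baselines. They then showed
that, at leading order, a combination of NSI in source and matter
imitates $\theta_{13}$ at every energy and baseline~\cite{HSV2}.

Later work used the different energy dependence of mass and NSI
terms~\cite{CR} and a second detector near
7000~km~\cite{Ribeiro,KOW,Gago}. In a simulation with all NSI in matter
switched on, that detector was found to be crucial~\cite{CDLM}.
Parameter determination and its degeneracies have been studied
perturbatively at fixed energy~\cite{KMU,LMW}, and false solutions that
survive a spectral fit have been seen numerically~\cite{Gago,LMW}. One
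degeneracy is known to be exact for all channels, the generalized mass
ordering degeneracy~\cite{GMS,CS}. These works exhibit particular
degeneracies, or remove them in particular set-ups. To our knowledge
none of them gives a complete list, or decides whether the loss of
sensitivity must persist at large exposure.

In this letter we address both questions. First we solve the
approximation of Ref.~\cite{HSV1} for complex couplings. It has a
degeneracy which no statistics at one baseline can remove. We then prove
that in the exact theory NSI in matter cost at most a constant factor in
exposure. Finally we classify the exact degeneracies at constant
density, which gives converses to the results of Refs.~\cite{HSV2,CS}.
All our results are analytic.

Let $x=1/2E$, and let $t\in[0,L]$ be the position along the beam. The
Hamiltonian and the appearance probability are
\begin{equation}\label{ham}
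H=xM+W(t),\quad P(x)=|A(x)|^2,\quad A=\bd^\dagger S\,\bs ,
\end{equation}
where $S$ is the evolution operator and
$M=U\,\mathrm{diag}(M_1,M_2,M_3)U^\dagger$ is the mass-squared matrix.
The state $\nu_3$ is the one separated from the other two by the larger
gap. The matter term is
$W_{\alpha\beta}=V(\delta_{\alpha e}\delta_{\beta e}
+\epsilon_{\alpha\beta})$, with $V=\sqrt2G_FN_e$ and $\epsilon$ any
Hermitian matrix. Our $\epsilon$ is normalized to electrons and is about
three times that of Ref.~\cite{HSV1}. The non-zero, energy-independent
vectors $\bs$ and $\bd$ describe source and detector~\cite{Grossman}.
Without NSI there, they are the flavour vectors $\nu_e$ and $\nu_\mu$.
Anti-neutrinos have $(M^*,-W^*,\bs^*,\bd^*)$, and conjugating the
evolution equation shows that their probability is $P(-x)$. The function
$P$ is entire, so two models that agree in one energy interval agree at
all energies and for both polarities. Primes will denote fitted
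parameters.

We start with the approximation of Ref.~\cite{HSV1}: $M_1=M_2$, fixed
atmospheric parameters, constant $\epsilon$, and an amplitude of first
order in $s_{13}$ and $\epsilon$. We allow complex parameters and any
profile with $V(L-t)=V(t)$, as in a spherical earth. Put
$\Delta=x(M_3-M_1)$, $\phi(t)=\int_0^tV$, $y=\Delta L/2$ and
$v=\phi(L)/2>0$, and define
\begin{eqnarray}
X&=&s_{23}(s_{23}\epsilon_{\mu e}+c_{23}\epsilon_{\tau e}),\nonumber\\
Y&=&c_{23}(c_{23}\epsilon_{\mu e}-s_{23}\epsilon_{\tau e}),\qquad
Z=s_{23}s_{13}e^{i\delta}.
\end{eqnarray}
The two intermediate states in the $\mu$--$\tau$ plane give
\[
A=-i\int_0^L\!dt\,e^{-i\phi}
\left[(\Delta Z+VX)e^{-i\Delta(L-t)}+VY\right].
\]
Using $-iVe^{-i\phi}=\partial_te^{-i\phi}$ and integrating by parts, we
get
\begin{equation}\label{prob}
P=4\left|(Z+X)J-X\sin(y-v)+Ye^{iy}\sin v\right|^2 ,
\end{equation}
where $J=\frac{\Delta}{2}\int_0^Ldt\,e^{i[\Delta(t-L/2)-\phi(t)+v]}$.
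The exponent is odd about the midpoint, so $J$ is real. For constant
density $J=y\sin(y-v)/(y-v)$, and eq.~(\ref{prob}) reduces to the known
formula~\cite{KMU,Gago}.

Now conjugate the expression inside the modulus and insert
$e^{-iy}=e^{-2iv}e^{iy}-2ie^{-iv}\sin(y-v)$. The result has the same
form as before, with
\begin{equation}\label{mirror}
Z'=Z^*-wY^*,\quad X'=X^*+wY^*,\quad Y'=e^{-2iv}Y^*,
\end{equation}
where $w=1-e^{-2iv}$. \emph{This mirror solution does not depend on the
energy, so it reproduces the whole spectrum for both polarities.} It is
an instance of the conjugation ambiguity of phase
retrieval~\cite{Walther}. Unlike the degeneracy of Ref.~\cite{HSV2} it
needs no NSI at the source, and a near detector cannot remove it.

If $\epsilon_{\mu e}=X+Y$ vanishes, it also vanishes in the mirror
solution, and $|\eps'|=|\eps|$. For a suitable phase of $\eps$, a true
angle
\begin{equation}\label{floor}
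s_{13}=2c_{23}\,|\eps\sin v|
\end{equation}
is then fitted perfectly by $\theta_{13}'=0$. At $v=\pi/2$ this happens
with real parameters, that is, within the model of Ref.~\cite{HSV1}
itself. For $|\eps|=0.1$, $\theta_{23}=45^\circ$ and one electron per
two nucleons, eq.~(\ref{floor}) gives the following floors on the
sensitivity in this approximation:
\begin{center}
\begin{tabular}{c|ccc}
baseline [km]&$700$&$3000$&$7000$\\
\hline
mean density [g/cm$^3$]&$2.8$&$3.3$&$4.2$\\
$v$&$0.19$&$0.96$&$2.84$\\
$\sin^22\theta_{13}$&$3\times10^{-3}$&$5\times10^{-2}$&$7\times10^{-3}$\\
\end{tabular}
\end{center}

For constant density the mirror is the only degeneracy that affects
$s_{13}$. To see this, write the expression in eq.~(\ref{prob}) as
$g_0J+g_1\cos y+g_2\sin y$. The probability is a real quadratic form in
$(J,\cos y,\sin y)$ with matrix $4\,\mathrm{Re}\,g_ig_k^*$. No non-zero
quadratic form in these functions vanishes for all $y$. Indeed, along
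$y=y_0+2\pi n$ with $\sin(y_0-v)\ne0$, the last two are fixed while $J$
takes infinitely many values. Hence $P$ fixes all scalar products of the
three vectors $g_i$ in the complex plane. This determines them up to a
common phase and a common conjugation, and the latter is
eq.~(\ref{mirror}). The $g_i$ in turn fix $X=e^{-iv}(ig_1-g_2)$,
$Z=g_0-X$ and $Y\sin v=g_1-X\sin v$.

It follows that, for constant densities, \emph{two baselines with
$v_1-v_2\notin\pi\mathbb{Z}$ always determine $s_{13}$}. We have
$|Z'|=|Z|$ at once if $Y=0$, if one $\sin v_i$ vanishes, or if the fit
equals the true point up to a phase. In the remaining case the two
mirror solutions must coincide up to a phase, and comparing $Y'$ shows
that this phase is not 1. But $Z'+X'=(Z+X)^*$ and $X'+Y'=(X+Y)^*$ are
the same for both mirrors, so they vanish. Then $Z=Y$ and
$Z'=e^{-2iv}Z^*$, so that again $|Z'|=|Z|$.

We now drop all expansions and restore the solar splitting. From here on
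the three true differences $|M_j-M_k|$ are non-zero and distinct, as
they are in nature. Let us consider one detector and one polarity. At
exposure $\expo$ the expected number of events in a bin $B$ of
reconstructed energy is $n_B=\expo r_B$, with
\begin{equation}\label{rate}
r_B=b_B+\int_0^{E_\mu}\!dE\,F(E)R_B(E)P(1/2E).
\end{equation}
Here $b_B$ is a known background and $E_\mu$ is the muon energy. The
product $F$ of flux, cross section and efficiency is bounded, and it is
continuous and positive on some interval. The response is
$R_B(E)=\int_B k(E'/E)\,dE'/E$, where $k$ is a Gaussian centred at 1,
for example of width 10\%. The bins are obtained by repeatedly halving a
fixed window of positive energies. As in Ref.~\cite{HSV1} we keep the
masses fixed and compare the expected counts at a true and a fitted
point through
\begin{equation}
\chi^2=2\sum_B\left[n_B'-n_B+n_B\ln(n_B/n_B')\right].
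\end{equation}

We write $W(t)=\sum_\ell N_\ell(t)W_\ell$, with finitely many given
bounded functions $N_\ell$ and free Hermitian matrices $W_\ell$. This
covers independent couplings to electrons and quarks, as well as unknown
densities in a set of layers. Let $p$ denote the real coordinates of
$W_\ell$, $\bs$ and $\bd$ in the mass basis. They include the mixing
parameters and the normalization. Define
\begin{equation}
\alpha_j=d_j^*s_j\,e^{-i\int_0^LW_{jj}dt},\qquad \xi=|\alpha_3| .
\end{equation}
Without NSI in source and detector,
$\xi=\frac12s_{23}\sin2\theta_{13}$. Let $p$ range over any compact set
on which $\alpha_1\alpha_2\ne0$. The large solar and atmospheric angles
ensure this condition, also at $\theta_{13}=0$. \emph{Then there are a
finite binning and a constant $K>0$ such that
\begin{equation}\label{bound}
\chi^2\ \ge\ K\,\expo\,(\xi-\xi')^2
\end{equation}
for all true and fitted points in this set and all exposures.}

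The proof begins at large $x$. Extend $P$ to an entire function of
$(x,p)$ as $A(x,p)\,[A(x^*,p^*)]^*$. For real $x$ the Dyson series of
$e^{ixML}S$ in powers of $W$ is dominated by the series of
$\exp\int\|W\|dt$, also for complex $p$. Each term is a sum over
sequences of mass states. By the Riemann--Lebesgue lemma only the
constant sequences survive as $x\to\infty$. Therefore $P$ is bounded for
real $x$, and $A-\sum_j\alpha_je^{-ixM_jL}\to0$, both locally uniformly
in complex $p$. The limits
\begin{equation}\label{means}
C_{jk}=\lim_{\Lambda\to\infty}\frac1\Lambda\int_0^\Lambda\!dx\,
P(x)\,e^{ix(M_j-M_k)L},\quad j\neq k,
\end{equation}
and the mean value $C_0$ of $P$ are thus locally uniform in complex $p$.
For real $p$ they equal $\alpha_j\alpha_k^*$ and $\sum_j|\alpha_j|^2$.

These numbers control $\xi$. The relation $\xi^2=|C_{31}C_{32}/C_{21}|$
shows that $\xi$ is a continuous function of them, smooth where $\xi>0$.
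Near $\xi=0$ we put $\rho^2=|C_{31}|^2+|C_{32}|^2=\xi^2(C_0-\xi^2)$ and
find
\[
\xi=\sqrt2\,\rho\left(C_0+\sqrt{C_0^2-4\rho^2}\right)^{-1/2}.
\]
So $\xi$ is a locally Lipschitz function of the $C$'s. Since they range
over a compact set, it is a Lipschitz function.

Next we bound the $C$'s by finitely many counts. We use two standard
facts about the ring of germs of holomorphic functions at a
point~\cite{Hormander}. It is Noetherian, and its ideals are closed: if
functions whose germs lie in an ideal converge uniformly on a fixed
neighbourhood, the germ of the limit lies in that ideal. Fix a pair of
real points $(p_0,p_0')$. Let $\mathcal I$ be the ideal generated there
by the differences $\delta r_B=r_B(p)-r_B(p')$ for the bins of all
levels of halving.

The responses $R_B$ span a dense subspace of $L^2(0,E_\mu)$. For if $g$
is orthogonal to all of them, then $\int g(E)k(E'/E)\,dE/E$ vanishes in
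the window. This function is holomorphic for $|\arg E'|<\pi/4$, so it
vanishes for all $E'>0$. Its $n$-th moment over $E'>0$ is a positive
multiple of $\int E^ng\,dE$. All moments of $g$ vanish, and $g=0$.

Closedness now puts $\int gF\,\delta P\,dE$ in $\mathcal I$ for every
$g\in L^2$. By taking shrinking averages we obtain $\delta P(x)$ for $x$
in an interval. Difference quotients give all its $x$-derivatives at one
point, and the Taylor series gives $\delta P(x)$ for every $x$. Riemann
sums and eq.~(\ref{means}) finally give
$\delta C_{jk},\delta C_0\in\mathcal I$. Each of these limits is locally
uniform in $(p,p')$.

By the Noetherian property finitely many $\delta r_B$ generate
$\mathcal I$. Since a bin is the union of its halves, the bins of any
sufficiently fine level do so. Near $(p_0,p_0')$ each $\delta C$ is thus
a combination of these $\delta r_B$ with bounded coefficients. Finitely
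many such neighbourhoods cover all pairs in the compact set. For one
binning and one constant $K_1$ we therefore have
$|\xi-\xi'|\le K_1\sum_B|\delta r_B|$. The inequality $\ln z\le z-1$,
applied to $z=\sqrt{n_B'/n_B}$, and the Cauchy--Schwarz inequality give
\[
\chi^2\ge2\sum_B\Big(\sqrt{n_B}-\sqrt{n_B'}\Big)^2
\ge\frac{\expo}{2r_{\max}}\Big(\sum_B|\delta r_B|\Big)^2,
\]
where $r_{\max}$ is the largest total rate in the set. This proves
eq.~(\ref{bound}).

Following Ref.~\cite{HSV1}, we say that $\theta_{13}$ is established if
every fit with $\theta_{13}'=0$ has $\chi^2>\chi^2_{\rm CL}$. Such a fit
has $\xi'=0$ as long as $\bs'\propto\nu_e$, whatever its NSI in matter
and detector. If the true NSI act only in matter, $\theta_{13}$ is
therefore established whenever
\begin{equation}\label{sens}
\sin^22\theta_{13}>\frac{4\chi^2_{\rm CL}}{K s_{23}^2\,\expo}\,.
\end{equation}
The power of $\expo$ cannot be improved even without NSI. The rates are
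then positive and smooth in $\theta_{13}$, so that
$\chi^2=O(\expo\theta_{13}^2)$. Thus the loss caused by NSI in matter
stays bounded as $\expo\to\infty$, and the floor (\ref{floor}) is absent
in the exact theory. With $\bs=\bd=\nu_\mu$, eq.~(\ref{bound}) also
shows that the disappearance events in the same detector fix
$|U_{\mu3}|$. Together the two channels give $s_{13}=\xi/|U_{\mu3}|$
with an error $O(\expo^{-1/2})$.

Let us now ask what the golden channel alone determines when nothing is
assumed about masses, angles, source or detector. We take the density
constant. Two sets $(M,W,\bs,\bd)$ count as the same solution if they
differ by a unitary change of basis, by multiples of the unit matrix in
$M$ and $W$, or by rescalings of $\bs$ and $\bd$ that preserve
$|\bs||\bd|$. There are always four solutions with the same $P$:
\begin{equation}\label{four}
\begin{array}{ll}
\mbox{(a)}\ (M,W,\bs,\bd), & \mbox{(b)}\ (-M^*,-W^*,\bs^*,\bd^*),\\[2pt]
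\mbox{(c)}\ (M^*,W^*,\bd^*,\bs^*), & \mbox{(d)}\ (-M,-W,\bd,\bs).
\end{array}
\end{equation}
Case (b) conjugates the amplitude and is the generalized mass ordering
degeneracy~\cite{GMS,CS}. Case (c) transposes the amplitude, and case
(d) combines the two.

We take $M$ and $W$ traceless and introduce
\begin{equation}
f=\det(\lambda-H),\quad G=\adj(\lambda-H),\quad Q=\bd^\dagger G\,\bs .
\end{equation}
For the use of the adjugate in oscillations see Ref.~\cite{AP}. As
polynomials in $(\lambda,x)$, $f$ is cubic and $Q$ is at most quadratic.
We assume that $f$ is irreducible at the true point, which means that no
eigenvalue of $H$ is exactly linear in $x$. We shall see that this holds
for the standard potential if all $U_{ej}\ne0$. As reducibility is an
algebraic condition, it then holds for almost all $(M,W)$. Consider the
fits that reproduce $P$ in some energy interval at one baseline. We
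prove three statements about them.

\emph{(i) They form finitely many solutions, and each of these
reproduces $P$ at every baseline in the same medium.}

\emph{(ii) If the true point has no NSI, there are at most twelve
solutions. Those not listed in eq.~(\ref{four}) have}
\begin{equation}\label{norm}
|\bs'||\bd'|\ \ge\
\frac{|M_{\mu\tau}|}{\sqrt{|M_{e\mu}|^2+|M_{e\tau}|^2}}\,.
\end{equation}

\emph{(iii) For almost every true point the list (\ref{four}) is
complete. The same holds for almost every $(M,W)$ if the true source and
detector are standard.}

We first show that $P$ fixes $f$. On the curve $f=0$ the matrix $G$ has
rank at most one, so
$Q\cdot\bs^\dagger G\bd=(\bs^\dagger G\bs)(\bd^\dagger G\bd)$ there. The
factors on the right are quadratics with non-zero $\lambda^2$ term, and
an irreducible cubic cannot divide them. Hence $Q$ does not vanish
identically on the curve. The amplitude is
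\begin{equation}\label{spec}
A=\sum_ja_je^{-iL\lambda_j},\qquad
a_j=\frac{Q(\lambda_j,x)}{\partial_\lambda f(\lambda_j,x)}\not\equiv0 ,
\end{equation}
where $\lambda_j(x)$ are the eigenvalues of $H$. By Rellich's theorem
the eigenvalues and eigenvectors of the Hermitian family $M+W/x$ can be
chosen analytic in $1/x$, even if $M$ is degenerate~\cite{Kato}. For
large $x$, therefore, $a_j$ and $\lambda_j-M_jx$ are convergent series
in $1/x$. The fit has a decomposition of the same kind.

Thus $P$ and $P'$ are finite sums of terms $e^{-i\omega x}$ with real
$\omega$, multiplied by series in $1/x$. Such a representation is
unique. Otherwise the lowest order in $1/x$ of a difference would be a
non-zero trigonometric sum tending to zero. Now $P$ contains three
distinct positive frequencies $L|M_j-M_k|$. So $M'$ has the same three
gaps, and its spectrum is that of $M$ or of $-M$. Applying (b) to the
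fit if necessary, we have $M_j'=M_j$ and, for $j\ne k$,
\begin{equation}\label{match}
a_j'a_k'^*e^{-iL(\lambda_j'-\lambda_k')}
=a_ja_k^*e^{-iL(\lambda_j-\lambda_k)}.
\end{equation}

All the $a_j$, $a_j^*$ and $\lambda_j$ are algebraic functions of $x$.
The exponential of a non-constant algebraic function is not algebraic,
because a pole of the exponent becomes an essential singularity. Together
with tracelessness, eq.~(\ref{match}) therefore gives
$\lambda_j'=\lambda_j+l_j$ with constants $l_j$. The monic cubic
$f'(\lambda+l_j,x)$ vanishes on a branch of the irreducible curve $f=0$,
so it equals $f$. Comparing the $\lambda^2$ terms gives $l_j=0$, and
$f'=f$.

Eq.~(\ref{match}) now reads $a_j'a_k'^*=a_ja_k^*$ for all $j\ne k$. With
three non-zero terms this forces $a_j'=\beta(x)a_j$, with a common
factor of modulus one. Hence
\begin{equation}\label{beta}
f'=f,\qquad Q'(\lambda,x)=\beta(x)\,Q(\lambda,x),
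\end{equation}
and by eq.~(\ref{spec}) $P'=P$ at every baseline.

Let $h(x)$ be a non-zero coefficient of $Q$ as a polynomial in
$\lambda$. The polynomial $\beta h$ has the same modulus as $h$ on the
real axis. Up to a phase it arises from $h$ by conjugating some of its
zeros~\cite{Walther}, which leaves at most four choices of $\beta$. A
non-constant $\beta$ has a non-real pole $x_1$, and then
$Q(\lambda,x_1)$ vanishes for all $\lambda$. This is impossible if
$\bd^\dagger\bs\ne0$. For a standard source and detector
\begin{equation}\label{Q}
Q=(\lambda-H_{\tau\tau})H_{\mu e}+H_{\mu\tau}H_{\tau e},
\end{equation}
and it requires a common non-real zero of $H_{\mu e}$ and
$H_{\mu\tau}H_{\tau e}$. Generically there is none. Without NSI these
entries are proportional to $x$, and such a zero would imply
$Q\equiv0$. In (ii) and (iii) we may therefore absorb $\beta$ into
$\bd'$. It remains to find all solutions with given $f$ and $Q$.

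Suppose first that the projective cubic $\curve$ defined by $f$ is
singular. An irreducible cubic has only one singular point, which is
therefore real. It lies at a finite $x_0$, because the $M_j$ are
distinct, and $H(x_0)$ has a repeated eigenvalue. After shifting $x$ and
$\lambda$ we have $H=xM+V_0\bu\bu^\dagger$ with a unit vector $\bu$, and
\begin{equation}\label{node}
f=\prod_j(\lambda-xM_j)-V_0\sum_j|u_j|^2\prod_{k\ne j}(\lambda-xM_k).
\end{equation}
This is irreducible precisely when its two homogeneous parts are
coprime, that is, when $V_0$ and all $u_j$ are non-zero. The standard
potential is the case $\bu=\nu_e$.

Since $f'=f$, the fit has the same form, with the same $V_0$ and
$|u_j|$. A change of basis gives $H'=H$. Put $\kappa=\lambda/x$. The
formula for the inverse of a rank-one perturbation gives, on $\curve$,
\begin{eqnarray}
Q&=&V_0\,x\,q_s(\kappa)\,q_d(\kappa)/\det(\kappa-M),\\
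q_s&=&\bu^\dagger\adj(\kappa-M)\bs,\quad
q_d=\bd^\dagger\adj(\kappa-M)\bu.\nonumber
\end{eqnarray}
By Lagrange interpolation at $\kappa=M_j$, the maps $\bs\mapsto q_s$ and
$\bd\mapsto q_d$ are bijections onto the polynomials of degree at most
two. The solutions thus correspond to the factorizations of $q_sq_d$.
Counting roots at infinity, we must assign two of four roots to $q_s$,
which can be done in at most six ways.

Without NSI we can list them. Let $\bn_1,\bn_2$ be unit eigenvectors of
the $\mu$--$\tau$ block of $M$, with eigenvalues $k_1,k_2$. Choose their
phases so that $m_i=\bn_i^\dagger M\nu_e\ge0$, and put
$\gamma_i=\nu_\mu^\dagger\bn_i$. Irreducibility implies $m_1m_2\ne0$ and
$k_1\ne k_2$. We have
\begin{eqnarray*}
\adj(\kappa-M)\,\nu_e&=&(\kappa-k_1)(\kappa-k_2)\,\nu_e\\
&&+\,m_1(\kappa-k_2)\,\bn_1+m_2(\kappa-k_1)\,\bn_2 .
\end{eqnarray*}
So $q_s=(\kappa-k_1)(\kappa-k_2)$ and
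$q_d=\gamma_1m_1(\kappa-k_2)+\gamma_2m_2(\kappa-k_1)$. In this basis $H$
is real, and exchanging the two factors is case (c). Up to this exchange
and to $1\leftrightarrow2$, the only other factorization is
$q_d'=m_2(\kappa-k_1)$, $q_s'=(\kappa-k_2)q_d/m_2$. It has $\bd'=\bn_2$,
and setting $\kappa=k_1$ gives
$\bn_1^\dagger\bs'=\gamma_1(k_1-k_2)/m_2$. Since
$|M_{\mu\tau}|=|\gamma_1\gamma_2(k_1-k_2)|$ and
$m_1^2+m_2^2=|M_{e\mu}|^2+|M_{e\tau}|^2$, we obtain eq.~(\ref{norm}).
Including (b) doubles the six solutions, and (ii) follows.

Suppose next that $\curve$ is smooth. Here we adapt the classical
description of determinantal representations by
divisors~\cite{Vinnikov,PV}. We regard the entries of $G$ as quadratic
forms on the projective plane. On $\curve$ the rank of $G$ is exactly
one, since $G=0$ would make the gradient of $f$ vanish. Locally
$G=\psi\eta^T$, where $\psi$ and $\eta$ are nowhere vanishing
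holomorphic vectors and $\psi$ spans the kernel of $\lambda-H$. Let
$D_s$ and $D_d$ be the divisors of zeros of $\eta^T\bs$ and
$\bd^\dagger\psi$. Complex conjugation of a point takes $G$ to
$G^\dagger$. The three conics $Q$, $\bs^\dagger G\bs$ and
$\bd^\dagger G\bd$ therefore meet $\curve$ in
\begin{equation}\label{div}
D_s+D_d,\qquad D_s+D_s^*,\qquad D_d+D_d^*,
\end{equation}
respectively. By B\'ezout's theorem $D_s$ and $D_d$ consist of three
points each.

Given $f$ and $Q$, the divisor $D_s$ fixes the solution. The three
components of $G\bs$ vanish on $D_s$. They are linearly independent,
because $Q\not\equiv0$ for every $\bd\ne0$. By the Riemann--Roch theorem
in genus one, the quadratic forms vanishing on $D_s$ span at most
$6-3=3$ dimensions. If a second solution has the same $D_s$, it follows
that $G'\bs'=TG\bs$ with a constant invertible matrix $T$. For all but
finitely many real $x$, the vectors $G(\lambda_j,x)\bs$ form an
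eigenbasis of $H$. Hence $H'T=TH$, and $T^\dagger T$ commutes with $M$
and $W$. A proper eigenspace of $T^\dagger T$ would split off a factor
of $f$, so $T$ is a multiple of a unitary matrix. The $\lambda^2$ terms
give $\bs'=T\bs$, and $Q'=Q$ gives $T^\dagger\bd'=\bd$. The two
solutions are thus the same. There are at most twenty ways to choose
$D_s$ among the six zeros of $Q$, which completes the proof of (i).

For (iii) we may take $\curve$ smooth, since at given $M$ the singular
case leaves only six of the eight real parameters of $W$ free. The
choices $D_s'=D_s$ and $D_s'=D_d$ are cases (a) and (c). Every other
choice arises from one of these by trading a point $z_1$ of $D_s$
against a point $z_2$ of $D_d$. By eq.~(\ref{div}) the divisor
$D_s'+D_s'^*$ is again cut out by a conic, so $z_1+z_1^*$ and
$z_2+z_2^*$ are linearly equivalent. Let $\zeta$ be the Abel map of
$\curve$, built from a real differential and a real base point. Abel's
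theorem gives
\begin{equation}
2\,\mathrm{Re}\,\zeta(z_2)=2\,\mathrm{Re}\,\zeta(z_1)
\quad\mbox{modulo periods}.
\end{equation}
At fixed $(M,W,\bs)$ this confines $z_2$ to countably many real curves.
For each $z_2$ the condition $\bd^\dagger\psi(z_2)=0$ removes two real
dimensions from $\bd$. The exceptional $\bd$ therefore have measure
zero.

The same count applies within the subspace $\bd\perp\bs$, provided that
$\psi$ is nowhere parallel to $\bs$. This holds in the generic case that
$\bs$, $M\bs$ and $W\bs$ are linearly independent. A change of basis
takes any orthonormal pair to $(\nu_e,\nu_\mu)$ and preserves the
measure on $(M,W)$. Fubini's theorem then gives the second part of
(iii).

Let us see what this means if nature has no NSI. We have
$|M_{\mu\tau}|\ge|\Delta m^2_{31}|c_{13}^2s_{23}c_{23}-\Delta m^2_{21}/2$,
and the denominator in eq.~(\ref{norm}) is at most
$|\Delta m^2_{31}|s_{13}c_{13}+\Delta m^2_{21}/2$. For a small angle
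with $\sin^22\theta_{13}\le0.1$, $\sin2\theta_{23}\ge0.95$ and
$\Delta m^2_{21}\le0.04\,|\Delta m^2_{31}|$, the ratio exceeds 2.4. The
extra solutions would thus more than double the product of the
production and detection amplitudes. A fit with NSI only in matter has
$|\bs'||\bd'|=1$ and is left with exactly four possibilities, all with
diagonal $\epsilon'$:
\begin{center}
\begin{tabular}{c|cccc}
case&(a)&(b)&(c)&(d)\\
\hline
mass ordering&true&reversed&true&reversed\\
$\sin\theta_{13}'$&$|U_{e3}|$&$|U_{e3}|$&$|U_{\mu3}|$&$|U_{\mu3}|$\\
$\epsilon_{ee}'-\epsilon_{\tau\tau}'$&$0$&$-2$&$-1$&$-1$\\
$\epsilon_{\mu\mu}'-\epsilon_{\tau\tau}'$&$0$&$0$&$1$&$-1$\\
\end{tabular}
\end{center}
Cases (c) and (d) have $\theta_{13}'$ near $45^\circ$, and a crude upper
bound removes them. The exact spectrum of one channel then fixes all six
oscillation parameters and all eight NSI parameters, up to the
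generalized mass ordering degeneracy. This includes the $\mu$--$\tau$
sector, which the perturbative rate analysis of Ref.~\cite{KMU} could
not fully determine even from all channels.

Now let the fit contain NSI in source and detector as well, with
$|\bs'||\bd'|\le2.4$ and an angle of at most $\vartheta$ between the
rays of $\bs'$ and $\nu_e$. In cases (a) and (b) the angle between
$\bs'$ and $\nu_3'$ equals its true value $\pi/2-\theta_{13}$. The
triangle inequality for angles between rays gives
\begin{equation}\label{source}
|\theta_{13}'-\theta_{13}|\le\vartheta .
\end{equation}
Every $\theta_{13}'\in[0,\pi/2]$ in this range is attained, by rotating
$(M,W,\bs,\bd)$ in the plane of $\nu_e$ and $\nu_3$. A small rotation in
the $e$--$\tau$ plane instead produces equal $e$--$\tau$ couplings in
source and matter, and shifts $s_{13}$ by $c_{23}\eps$. This is the
confusion theorem of Ref.~\cite{HSV2}. Statements (ii) and (iii) show
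that such changes of basis are the only continuous exact degeneracies.
By eq.~(\ref{source}), their effect on $\theta_{13}$ is limited by the
source alone, however large the NSI in matter may be.

In summary, at leading order and without the solar splitting, NSI in
matter can hide $\theta_{13}$ completely at one baseline, and a suitable
second baseline always reveals it. In the exact three-flavour theory one
baseline is enough, and the sensitivity improves with exposure at the
same rate as without NSI. At constant density the exact degeneracies are
generically those of eq.~(\ref{four}). Our proof of eq.~(\ref{bound})
assumes known masses and a known detector response, and it does not give
the value of $K$ or the number of bins. The constant may well be small,
as the simulations of Refs.~\cite{HSV1,CDLM} suggest. We therefore claim
no better numerical limit at their exposures, where a second detector
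remains valuable.

\end{document}
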